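\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\clocks}{\mathcal C}

\title{The Complexity of Sampling Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sampling problem asks whether some fixed time step $1/N$ preserves the untimed language that a timed automaton accepts in dense time. Abdulla, Krcal and Yi proved it decidable. We show that it is EXPSPACE-complete, for finite and for infinite words, already with two clocks. If a suitable $N$ exists, then a doubly exponential one exists, and this bound is optimal. Finding the least suitable $N$ is harder than deciding that there is one: its parity is 2EXPSPACE-complete.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} are usually analysed in dense time, while the devices they describe act at the ticks of a digital clock. Restricting delays to multiples of $1/N$ may remove sequences of actions from the model. For example, take a loop that reads $a$, has the guard $z>0\wedge x\le1$ and resets $z$. In dense time it reads $a^j$ for every $j$, but with time step $1/N$ it does so only for $j\le N$.

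The \emph{sampling problem} is to decide whether there is an $N$ for which no untimed word is lost. Abdulla, Krcal and Yi~\cite{AKY10} showed that it is decidable. Three quantitative questions remain. How hard is the problem? How large may $N$ have to be? How hard is it to find the least $N$, that is, the slowest clock that suffices? We answer each with matching upper and lower bounds.

Our starting point is an exact description of the time step needed by one path of the region graph. The least possible $N$ is the size of a largest antichain in a graph that records how the distances between clocks split and merge. Up to a power, this size can be measured by linearly many nested counters. This reduces sampling to a limitedness problem of size polynomial in the usual bound on the number of regions.

\paragraph{Related work.}
To our knowledge, decidability~\cite{AKY10} is the strongest previous result on the problem. That proof extends R-automata~\cite{AKY08} by copying and maxima, and loses an exponential when it converts counter values into clock distances. It states no complexity bound and no lower bound on the worst-case $N$. Conditions under which discrete time suffices appear in~\cite{HMP92,AMP98}, and non-emptiness for an unknown rate is studied in~\cite{CHR02,KP05}.

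We use several existing ideas. Our gap graph is a form of Puri's orbit graph~\cite{Pur00}. Counting entries into successor-closed sets, and tracking such sets in a list ordered by age, are techniques that Bertrand et al.~\cite{BDGGG19} use for population games. Kirsten~\cite{Kir05} proved that limitedness for nested counters on finite words is PSPACE-complete. We need explicit bounds and infinite words, so we give a quantitative version of Boja\'nczyk's game proof~\cite{Boj15}, whose scores come from Colcombet and L\"oding~\cite{CL08}. Cost automata on infinite words are studied in~\cite{KV12}. Our EXPSPACE lower bound follows the error-guessing method of Meyer and Stockmeyer~\cite{MS72}; see~\cite{BS11} for the related hardness of untimed universality. Matching positions one time unit apart goes back to~\cite{AD94}.

\paragraph{Structure of the Paper.}
Section~\ref{s:prel} fixes the definitions and Section~\ref{s:res} states the results. Section~\ref{s:nca} treats nested counter automata, and Section~\ref{s:enc} encodes timed automata into them. Section~\ref{s:proof} derives the upper bounds and proves the lower bounds.

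\section{Preliminaries}\label{s:prel}

\paragraph{Syntax.}
A timed automaton $A=(Q,\Sigma,\clocks,q_0,E,F)$ has locations $Q$, an alphabet $\Sigma$, clocks $\clocks$, an initial location $q_0$, accepting locations $F$, and transitions $(q,a,g,Y,q')\in E$. The guard $g$ is a conjunction of constraints $x\bowtie c$ with $c\in\mathbb N$ and ${\bowtie}\in\{<,\le,\ge,>\}$, and $Y\subseteq\clocks$ is the set of clocks to be reset. We abbreviate $x\le c\wedge x\ge c$ by $x=c$. Let $k=|\clocks|$, and let $M_x$ be the greatest constant compared with $x$, or $0$ if there is none. The size $|A|$ is the bit length of $A$. Constants are written in binary unless stated otherwise.

\paragraph{Semantics.}
A run starts in $q_0$ with all clocks zero, and alternates delays with transitions whose guards hold. In \emph{dense time} the delays are arbitrary non-negative reals. In the \emph{$1/N$-sampled semantics} they are non-negative multiples of $1/N$.

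\paragraph{Language.}
The sets $L(A)$ and $L_{1/N}(A)$ consist of the finite untimed words read by runs ending in $F$ in the two semantics. The sets $L^\omega(A)$ and $L^\omega_{1/N}(A)$ are defined by runs that visit $F$ infinitely often. As in~\cite{AKY10}, time need not diverge.

\paragraph{Problems.}
Put
\[
N(A)=\min\{N\ge1: L_{1/N}(A)=L(A)\},\qquad
N^\omega(A)=\min\{N\ge1: L^\omega_{1/N}(A)=L^\omega(A)\},
\]
where $\min\emptyset=\infty$. The \emph{sampling} and \emph{$\omega$-sampling} problems ask whether these numbers are finite.

\paragraph{Region graph.}
The \emph{region} of a valuation $\nu$ records the numbers $\min(\lfloor\nu(x)\rfloor,M_x+1)$, the order of the fractional parts $\fr(\nu(x))$ of all clocks, and which of these are zero. A node of the region graph is a pair $(q,D)$ of a location and a region. The number of nodes is at most
\[
R=R(A)=|Q|\,(k+1)^k\prod_{x\in\clocks}(M_x+2)\le 2^{O(|A|)}.
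\]
There is a \emph{step} $(e,D^+)$ from $(q,D)$ to $(q',D^+[Y:=0])$ whenever $e=(q,a,g,Y,q')\in E$, the region $D^+$ satisfies $g$, and a delay leads from some valuation of $D$ into $D^+$. In that case a real delay leads from \emph{every} valuation of $D$ into $D^+$~\cite{AD94}. Paths start at the initial node. Every run lies along a path, and every finite or infinite path has a dense time run along it.

\subsection{Notation for Marks and Gaps}\label{s:marks}

Here and in Section~\ref{s:enc} we assume that some clock is reset by every transition. Adding such a clock changes no language and multiplies $R$ by $O(k+1)$.

Consider a run whose transitions occur at times $t_1\le t_2\le\cdots$, and let $t_0=0$. Let $P_i\subset\mathbb R/\mathbb Z$ be the set of times, modulo $1$, at which the clocks were last reset, as seen just after the $i$-th transition. Thus $P_0=\{0\}$, $t_i\in P_i$ and $|P_i|\le k$. With $P_i^+=P_{i-1}\cup\{t_i\}$ we have
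\[
P_0\subseteq P_1^+\supseteq P_1\subseteq P_2^+\supseteq P_2\subseteq\cdots .
\]
The points of these sets are \emph{marks}. The open arcs into which a set cuts the circle are its \emph{gaps}. The $i$-th step of the underlying path determines the cyclic order of $P_i^+$, the clocks to which its marks belong, and the subsets $P_{i-1}$ and $P_i$. We may therefore speak of the marks of a region and of the gaps along a path.

\section{Results}\label{s:res}

\begin{thm}\label{t:compl}
Sampling and $\omega$-sampling are decidable in space polynomial in $|A|$ and $R(A)$. Both problems are EXPSPACE-complete. They are EXPSPACE-hard for two clocks, and also for automata whose only constants are $0$ and $1$. For every fixed $k\ge2$ and unary constants, both are PSPACE-complete.
\end{thm}

With one clock the step $1/2$ always suffices~\cite{AKY10}, so two clocks are necessary for hardness.

\begin{thm}\label{t:rate}
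If $N(A)$ is finite, then $N(A)\le 2^{R(A)^{O(1)}}\le 2^{2^{O(|A|)}}$. Conversely:
\begin{enumerate}
\item For every $h\ge2$ there is a two-clock automaton of size $O(\log h)$ with $2^h\le N(A)<\infty$.
\item For all $m\ge2$ and $M\ge1$ there is an automaton with $2m+1$ clocks, $O(m^3)$ locations and constants at most $M$ such that $2^{(mM)^m}\le N(A)<\infty$.
\end{enumerate}
The same statements hold for $N^\omega$.
\end{thm}

Both families satisfy $N(A)\ge2^{R(A)^{\Omega(1)}}$. The second shows that the dependence on both the number of clocks and the constants is needed.

\begin{thm}\label{t:exact}
The numbers $N(A)$ and $N^\omega(A)$ are computable in doubly exponential space. Deciding whether $N(A)$ is an odd integer is 2EXPSPACE-complete for $k\ge3$. The same holds for $N^\omega(A)$ and $k\ge2$. Hardness holds under the promise that the number is finite. For $k=2$, the number $N(A)$ is computable in exponential space.
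\end{thm}

The upper bounds are proved in three stages. We first bound the limit of an automaton with nested counters (Lemma~\ref{l:nca}). We then identify the rate needed by a path with the width of its gap graph (Lemma~\ref{l:width}). Finally, we equip the region graph with nested counters whose values are bounded exactly when this width is (Lemmas~\ref{l:small} and~\ref{l:large}). All the lower bounds combine the loop from the introduction with automata that count a large, fixed number of letters.

\section{Nested Counter Automata}\label{s:nca}

A \emph{nested counter automaton} $H$ with $d\ge1$ counters is a finite automaton, possibly with several initial states, whose transitions carry a \emph{priority} in $\{0,\dots,2d\}$. The \emph{cost} of a finite or infinite path is the least $B$ (possibly $\infty$) with the following property: every finite factor whose least priority $p$ is odd contains at most $B$ occurrences of $p$. Thus an odd priority increments a counter, and every smaller priority resets it. On an infinite path of finite cost, the least priority occurring infinitely often is even.

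The language $L(H)$ and the B\"uchi language $L^\omega(H)$ ignore priorities. The languages $L_B(H)$ and $L^\omega_B(H)$ use only runs of cost at most $B$. They are regular and $\omega$-regular respectively, since bounded counters fit into the states. We call $H$ \emph{limited by $B$} if $L_B(H)=L(H)$, and \emph{$\omega$-limited by $B$} if $L^\omega_B(H)=L^\omega(H)$. Throughout this section $H$ has $n\ge2$ states.

\begin{lemma}\label{l:nca}
If $H$ is limited, or $\omega$-limited, then it is so by a bound $2^{(nd)^{O(1)}}$. Both properties are decidable in space polynomial in $d$ and the size of $H$.
\end{lemma}

\subsection{Limitedness on Finite Words}

We use the scores of~\cite{CL08,Boj15}. Given $B$, put $u_j=(B+1)^{d-j}$ for $0\le j\le d$. The \emph{$B$-score} of a finite path starts at $0$, and a transition of priority $p$ applies $f_p$ to it, where
\[
f_{2j}(s)=u_j\lfloor s/u_j\rfloor,\qquad f_{2j-1}(s)=u_j(\lfloor s/u_j\rfloor+1).
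\]
A value that reaches $u_0$ is replaced by $\infty$, and stays $\infty$. Scores have three properties.
\begin{itemize}
\item[(S1)] Each $f_p$ is monotone. Hence the least scores with which the states are reached over a word can be updated letter by letter.
\item[(S2)] A path of cost at most $B$ has finite score. Indeed, in base $B+1$ the digit of weight $u_j$ counts the occurrences of $2j-1$ since the last smaller priority, and no carry occurs.
\item[(S3)] A path of finite score has cost less than $(B+1)^d$. Indeed, in a factor with least priority $2j-1$ the number $\lfloor s/u_j\rfloor$ never decreases, and it increases at each occurrence of $2j-1$.
\end{itemize}

\begin{lemma}\label{l:game}
Let $K$ be accepted by a deterministic automaton with $m$ states. If $K\subseteq L_B(H)$ for some $B$, then $K\subseteq L_{B_0}(H)$, where $B_0=m\cdot2^{O(nd\log(nd))}$ depends only on $m,n,d$.
\end{lemma}

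\begin{proof}
We use the game of~\cite{Boj15}. It maintains a set $X$ of states, at first the initial ones. In each round Input chooses a letter $a$, and Output chooses a set of $a$-transitions with sources in $X$. Their targets form the new $X$. Output wins if
\begin{itemize}
\item[(a)] $X$ contains an accepting state whenever the word played so far is in $K$, and
\item[(b)] on every infinite run formed from the chosen sets, the least priority occurring infinitely often is even.
\end{itemize}

Output can win by choosing the transitions that attain the least $B$-score of their target, whenever that score is finite. Then $X$ is the set of states with finite least score, so (a) follows from (S2). Every run formed from the chosen sets has only finite scores, so (b) follows from (S3).

Failure of (b) is recognised by a B\"uchi automaton with $O(nd)$ states, which guesses the run and the odd priority. A B\"uchi automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states~\cite{Pit07}. Taking the product with $X$ and the automaton for $K$ gives a parity game, with a losing sink for (a). It has $V\le m\cdot2^{O(nd\log(nd))}$ positions at which a round can begin. Parity games are positionally determined~\cite{EJ91}, so Output has a winning strategy that depends only on this position and on Input's letter.

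Every run allowed by this strategy has cost at most $nV$. Otherwise some factor with odd least priority $p$ contains two occurrences of $p$ that start in the same state and the same game position. Input could repeat the letters from the first occurrence up to the second forever, violating (b). Now (a) gives $K\subseteq L_{nV}(H)$.
\end{proof}

Take $K=L(H)$ and $m=2^n$. This gives the bound of Lemma~\ref{l:nca} for finite words. By (S2) and (S3), $H$ is limited if and only if each word of $L(H)$ has an accepting run of finite $B_0$-score. A counterexample can be guessed letter by letter, storing the reachable states and their least scores. This takes polynomial space, and Savitch's theorem removes the nondeterminism.

\subsection{Limitedness on Infinite Words}

The \emph{type} of a non-empty path is the tuple $(s,p,f,s')$ of its first state, its least priority, a bit telling whether it enters an accepting state, and its last state. For $v\in\Sigma^+$, let $\Pi(v)$ be the set of types of paths over $v$. Let $\Pi_B(v)$ be the set of types of such paths of cost at most $B$.

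We regard types as edges between states. A pair $(\Pi,\Pi')$ of sets of types has a \emph{lasso} if some edge of $\Pi$ from an initial state can be continued in $\Pi'$ to a closed walk containing an edge with $f=1$. The lasso is \emph{even} if the least priority on the closed walk is even. For $u,v\in\Sigma^+$ we have:
\begin{itemize}
\item[(L1)] $uv^\omega\in L^\omega(H)$ if and only if $(\Pi(u),\Pi(v))$ has a lasso.
\item[(L2)] If $uv^\omega\in L_B^\omega(H)$, then $(\Pi_B(u),\Pi_B(v))$ has an even lasso.
\item[(L3)] If $(\Pi_B(u),\Pi_B(v))$ has an even lasso, then $uv^\omega\in L^\omega_{4nB}(H)$.
\end{itemize}
For (L1) and (L2), cut a run into blocks reading $u,v,v,\dots$ and consider the types that occur infinitely often. For (L3), shorten the lasso to at most $n$ edges followed by a closed walk of at most $2n$ edges, keeping an edge with $f=1$ and an edge of the least priority $p$. Realise each edge by a block of cost at most $B$. Consider a factor with odd least priority $q$. If $q<p$, then $q$ does not occur in the periodic part. If $q>p$, the factor meets at most $2n+1$ blocks of that part. So $q$ occurs in it at most $(3n+1)B$ times.

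\begin{lemma}\label{l:pump}
There is $B_1=2^{(nd)^{O(1)}}$ such that, for every $v\in\Sigma^+$ and every $B$, some $v'\in\Sigma^+$ satisfies $\Pi(v')=\Pi(v)$ and $\Pi_B(v')\subseteq\Pi_{B_1}(v)$.
\end{lemma}

\begin{proof}
For a set $Z$ of types, let $H_Z$ simulate $H$ from an arbitrary state, remember the type of the path so far, and accept if it is in $Z$. It has $O(n^2d)$ states. By the subset construction, $K=\{v'\in\Sigma^+:\Pi(v')=\Pi(v)\}$ has a deterministic automaton with $2^{O(n^2d)}$ states. Let $B_1$ be the bound of Lemma~\ref{l:game} for these sizes, and take $Z=\Pi(v)\setminus\Pi_{B_1}(v)$.

Then $v\in K\setminus L_{B_1}(H_Z)$. By Lemma~\ref{l:game}, for every $B$ there is $v'\in K\setminus L_B(H_Z)$. For this word, $\Pi_B(v')\subseteq\Pi(v)\setminus Z=\Pi_{B_1}(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nca} for infinite words]
Let $H$ be $\omega$-limited by $B$, and let $uv^\omega\in L^\omega(H)$. Choose $u',v'$ by Lemma~\ref{l:pump}. By (L1), $u'v'^\omega\in L^\omega(H)=L_B^\omega(H)$. By (L2), $(\Pi_B(u'),\Pi_B(v'))$ has an even lasso, and hence so has $(\Pi_{B_1}(u),\Pi_{B_1}(v))$. By (L3), $uv^\omega\in L^\omega_{4nB_1}(H)$. Two $\omega$-regular languages with the same ultimately periodic words are equal, so $H$ is $\omega$-limited by $4nB_1$.

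For the algorithm, let $\widehat\Pi(v)$ be the set of types of paths over $v$ with finite $B_1$-score. It lies between $\Pi_{B_1}(v)$ and $\Pi_{(B_1+1)^d}(v)$. By the preceding paragraph and (L3), $H$ fails to be $\omega$-limited exactly when there are $u,v$ such that $(\Pi(u),\Pi(v))$ has a lasso and $(\widehat\Pi(u),\widehat\Pi(v))$ has no even lasso. Guess $u$ and $v$ letter by letter, storing the reachable types and the least score of each. This takes polynomial space.
\end{proof}

\section{Encoding of Timed Automata to Nested Counter Automata}\label{s:enc}

A sampled run divides the circle into $N$ cells. Each gap needs at least one cell, and cells move between gaps only when these merge or split. We first turn this observation into an exact criterion, and then construct counters that approximate it.

The \emph{gap graph} $\Gamma(\sigma)$ of a path $\sigma$ has layers $P_0,P_1^+,P_1,P_2^+,\dots$. The vertices of a layer are its gaps, of which there are at most $k+1$. An edge leads from a gap to a gap of the next layer if one of them contains the other. Each gap of $P_i^+$ has exactly one predecessor and one successor. Every vertex lies on a path through all the layers. The \emph{width} of $\Gamma(\sigma)$ is the supremum of the sizes of its \emph{antichains}, the sets of vertices none of which is reachable from another.

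\begin{lemma}\label{l:width}
A finite or infinite path $\sigma$ has a $1/N$-sampled run along it if and only if $\Gamma(\sigma)$ has width at most $N$.
\end{lemma}

\begin{proof}
In a sampled run, each cell $(j/N,(j+1)/N)$ lies in one gap of every layer, and these gaps form a path. The $N$ paths so obtained cover $\Gamma(\sigma)$, so the width is at most $N$.

Conversely, a \emph{weighting} gives positive integer weights to the vertices, subject to two conditions. The gap of $P_0$ has weight $N$. The weight of a gap of $P_i$ is the total weight of the gaps it contains in $P_i^+$, and also of those it contains in $P_{i+1}^+$, where these layers exist.

Let $\sigma$ be finite. By Dilworth's theorem~\cite{Dil50}, a finite partial order of width at most $N$ is a union of at most $N$ chains. Extend the chains to paths through all layers, repeating paths to have exactly $N$. Counting the paths through each vertex gives a weighting. If $\sigma$ is infinite, each prefix has a finite non-empty set of weightings, and K\"onig's lemma gives a weighting of $\Gamma(\sigma)$.

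We build a run in which a gap of weight $w$ has length $w/N$. Suppose that $i-1$ steps are done, and let the next step be $(e,D^+)$. If it places $t_i$ at an old mark, let $\theta$ be that mark. Otherwise let $\theta$ split the prescribed gap according to the weights.

Some real delay leads into $D^+$. In the first case it ends at $\theta$ modulo $1$. In the second it ends in the same gap as $\theta$, and we move its endpoint to $\theta$ inside that gap. No clock crosses an integer, so the region stays $D^+$. The delay stays positive because $t_{i-1}$ is a mark. In both cases the delay is a multiple of $1/N$, and the gaps of $P_i^+$ and $P_i$ have the required lengths.
\end{proof}

In particular, the languages $L_{1/N}(A)$ and $L^\omega_{1/N}(A)$ increase with $N$. So every $N\ge N(A)$ preserves $L(A)$, and similarly for $N^\omega(A)$.

\paragraph{Construction.}
A \emph{pointer} is a mark together with a direction, $+$ or $-$. Step $i$ maps pointers of $P_{i-1}$ to pointers of $P_i$. If its mark survives, the pointer stays. Otherwise it \emph{jumps} in its direction to the nearest mark of $P_i$. After lifting marks to $\mathbb R$, these maps are
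\[
\varphi_i^+(r)=\min\{r'\in P_i+\mathbb Z:r'\ge r\},\qquad
\varphi_i^-(r)=\max\{r'\in P_i+\mathbb Z:r'\le r\}.
\]
Both are monotone and commute with adding $1$. To \emph{follow} a pointer is to take its successive images.

A state of the automaton $H_A$ is a node $(q,D)$ together with a list of all pointers of $D$, without repetition. The initial list consists of the $+$ and the $-$ pointer at the single initial mark. The state is accepting if $q\in F$. Each step of the region graph gives a transition with the same letter, which updates the list as follows:
\begin{enumerate}
\item replace every element by its image;
\item \emph{delete} every element that now equals an earlier one;
\item append the missing pointers in a fixed order.
\end{enumerate}

The first two elements have different directions and are never deleted. Their lifted positions are given by $r_0=l_0=0$, $r_i=\varphi_i^+(r_{i-1})$ and $l_i=\varphi_i^-(l_{i-1})$. Step $i$ is a \emph{turn} if $\lfloor r_i-l_i\rfloor>\lfloor r_{i-1}-l_{i-1}\rfloor$. This depends only on the old list and the step. Indeed, the difference of the two integers is unchanged by a different choice of lifts, and by any homeomorphism of the circle that preserves orientation.

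The priority of the transition is the least number that applies among the following, where positions refer to the old list:
\[
\begin{array}{ll}
0&\text{if the step is a turn},\\
2j&\text{if the element at position $j$ is deleted},\\
2j+1&\text{if the element at position $j$ jumps},\\
4k+2&\text{always}.
\end{array}
\]
Thus $H_A$ has $2k+1$ counters and at most $R\cdot(2k)!=R^{O(1)}$ states. It can be built in time polynomial in $|A|$ and $R$. Its runs correspond bijectively to the paths of the region graph, so $L(H_A)=L(A)$ and $L^\omega(H_A)=L^\omega(A)$. The \emph{cost} of a path is the cost of the corresponding run.

\paragraph{Correspondence between $A$ and $H_A$.}
We now compare the cost of a path with the rate it needs.

\begin{lemma}\label{l:small}
If $\sigma$ has a $1/N$-sampled run along it, then its cost is at most $2N$.
\end{lemma}

\begin{proof}
Let steps $i+1,\dots,i'$ have least priority $2j+1$. We may assume that the first of them has this priority. None of them is a turn, so $r_{i'}-r_i<1$ and $l_i-l_{i'}<1$. None deletes an element at a position up to $j$. Hence position $j$ follows a single pointer, which jumps at each occurrence of $2j+1$.

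Suppose that its direction is $+$; the other case is symmetric. Lift its position after step $i$ to $(r_i-1,r_i]$. By monotonicity, its position after step $i'$ is at most $r_{i'}<r_i+1$. It has therefore moved by less than $2$, and each jump moves it by at least $1/N$.
\end{proof}

\begin{lemma}\label{l:large}
If $\sigma$ has cost at most $B$, then $\Gamma(\sigma)$ has width at most
\[
W(B)=\bigl(16k(B+1)^{2k}+7\bigr)^{k+1}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $\sigma$. Fix a dense time run along it, and put $J=2k(B+1)^{2k}$.

\emph{Jumps.} We show that a followed pointer jumps at most $J$ times in a stretch of steps without turns. Its position in the list never increases, so it changes fewer than $2k$ times. While the position stays equal to $j$, no element at a position up to $j$ is deleted. Hence no even priority below $2j+1$ occurs, and every jump of the pointer is at a step of priority at most $2j+1$.

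In such a period, let $T_i$ be the number of steps of priority at most $2i+1$, for $0\le i\le j$. Then $T_0=0$. The steps counted by $T_{i-1}$ cut the period into $T_{i-1}+1$ pieces, each with at most $B$ occurrences of $2i+1$. So $T_i+1\le(B+1)(T_{i-1}+1)$, and $T_j\le(B+1)^{2k}-1$. Summing over at most $2k$ periods and the steps between them gives the claim.

\emph{Entries.} For a vertex $g$, let $X_g$ be the set of vertices reachable from $g$, including $g$. An \emph{entry} is an edge from outside $X_g$ into $X_g$ that starts in the layer of $g$ or later. It must lead from some $P_j^+$ to $P_j$, because gaps of $P_j^+$ have unique predecessors. We say that it occurs at step $j$. We claim that at most $C=8J+5$ steps have entries.

First let $g$ be a gap of $P_i$, lifted to an interval $(\alpha_i,\beta_i)$. For $j>i$ put $\alpha_j=\varphi_j^-(\alpha_{j-1})$ and $\beta_j=\varphi_j^+(\beta_{j-1})$. By induction, the gaps of $P_j$ and of $P_{j+1}^+$ in $X_g$ are exactly those with a lift inside $[\alpha_j,\beta_j]$. So an entry at step $j+1$ requires that $\beta_j-\alpha_j<1$, and that one of these two pointers jumps.

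Let $j$ be the last index with $\beta_j-\alpha_j<1$. If there is no such index, there are no entries. Choose $s\in\mathbb Z$ with $\beta_i-1<r_i+s\le\beta_i$. Monotonicity gives $r_j+s\le\beta_j$, so $r_j-r_i<\beta_j-\beta_i+1$. Symmetrically, $l_i-l_j<\alpha_i-\alpha_j+1$. Adding the two inequalities gives
\[
(r_j-l_j)-(r_i-l_i)<3 .
\]
Steps $i+1,\dots,j$ therefore consist of at most three turns and at most four stretches without turns. Each stretch has at most $2J$ steps with entries. Counting also the turns and step $j+1$ gives at most $8J+4$. If $g$ is a gap of $P_i^+$, apply this to its unique successor and add step $i$.

\emph{Antichains.} A \emph{window} is a set of vertices in a range of consecutive layers that is closed under successors within that range. We show by induction on $m$ that, if a window $U$ has at most $m$ vertices per layer, then an antichain contained in $U$ has at most $(C+2)^m$ elements. The case $m=0$ is trivial.

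Let $g$ be an element of the antichain in the earliest layer, and discard the layers before it. The other elements lie in $U\setminus X_g$. The set $X_g$ meets $U$ in every remaining layer of the range, so $U\setminus X_g$ has at most $m-1$ vertices per layer. Cut the range between $P_j^+$ and $P_j$ for each step $j$ with an entry. In each of the at most $C+1$ pieces, $U\setminus X_g$ is a window. So the antichain has at most $1+(C+1)(C+2)^{m-1}\le(C+2)^m$ elements.

Taking $U=\Gamma(\sigma)$ and $m=k+1$ proves the lemma.
\end{proof}

\section{Complexity Proofs}\label{s:proof}

\subsection{Upper Bounds}

Lemmas~\ref{l:width}, \ref{l:small} and~\ref{l:large} give
\[
L_{1/N}(A)\subseteq L_{2N}(H_A),\qquad L_B(H_A)\subseteq L_{1/W(B)}(A),
\]
and the same inclusions for infinite words. Thus $N(A)$ is finite exactly when $H_A$ is limited, and $N^\omega(A)$ is finite exactly when $H_A$ is $\omega$-limited. Lemma~\ref{l:nca} decides both properties in space polynomial in $|A|$ and $R$. For fixed $k$ and unary constants, $R$ is polynomial in $|A|$.

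In the positive case, Lemma~\ref{l:nca} gives a bound $B\le2^{R^{O(1)}}$, and then $W(B)\le2^{R^{O(1)}}$. This proves the upper bounds of Theorems~\ref{t:compl} and~\ref{t:rate}.

\subsection{Lower Bounds}\label{s:lower}

It suffices to treat finite words. Indeed, add a fresh letter $e$ and a new location with an $e$-loop. Let $e$ lead to it from every accepting location, and make it the only accepting one. The resulting automaton $A'$ has $N^\omega(A')=N(A)$.

A \emph{creeping} transition has the guard $z>0\wedge x\le1$ and resets $z$. Starting from $x=z=0$, any number $j$ of creeping transitions is possible in dense time. With step $1/N$ they are possible exactly when $j\le N$. If $j=N$, all their delays equal $1/N$.

An \emph{$h$-timer of resolution $r$} is a one-letter timed automaton with a location \textsf{stop} and the following properties. Every dense time run has at most $h$ transitions, and ends in \textsf{stop} exactly when it has $h$. Moreover, some $1/r$-sampled run has $h$ transitions.

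\begin{lemma}\label{l:timer}
The following timers exist and can be constructed in time polynomial in their size.
\begin{enumerate}
\item An $h$-timer of resolution $1$ with no clocks and $h+1$ locations.
\item An $h$-timer of resolution $1$ with two clocks and size $O(\log h)$.
\item For $m\ge2$ and $M\ge1$, an $h$-timer of resolution $m$ for some $h\ge(mM)^m$, with $2m+1$ clocks, $O(m^3)$ locations and constants $0,1,M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first is a chain. The second has a loop with guard $z=1\wedge x\le h-1$ that resets $z$, and a transition to \textsf{stop} with guard $z=1\wedge x=h$.

The third has clocks $u_0,\dots,u_{m-1}$ and $x_0,\dots,x_m$. It first resets $u_1,\dots,u_{m-1}$ in turn, using the guards $u_{j-1}>0\wedge u_0<1$. This happens at times $0=\theta_0<\theta_1<\dots<\theta_{m-1}<1$. From then on it waits cyclically for $u_0=1$, $u_1=1$, and so on, resetting the clock concerned. Call the instants $\theta_j+i$, $i\in\mathbb N$, \emph{ticks}, and number them from $0$. A clock reset at a tick reaches $M$ exactly $mM$ ticks later.

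At each tick from time $1$ on, the automaton checks for every $i$ whether $x_i=M$ or $x_i<M$, and resets $x_i$ in the first case. The guard $u_j=0$ makes these checks instantaneous. The number of the tick at which $x_i$ was last reset, modulo $mM$, is then a stored digit. The digit of $x_0$ remains $0$.

To increment digit $i\ge1$, the automaton waits for a tick with $x_i=M$, and resets $x_i$ once more after the checks of the following tick. The digit has wrapped to $0$ exactly if $x_0=0$ at that moment. In this way the automaton counts in base $mM$ on digits $1,\dots,m$, and stops when digit $m$ wraps.

The control stores $j$, the index being checked, the index being incremented, and a constant number of flags. The sequence of transitions does not depend on the $\theta_j$, and has length at least $(mM)^m$. The choice $\theta_j=j/m$ gives a sampled run.
\end{proof}

A \emph{test} is a regular language, or a language $K_1K_2'K_3$ where $K_1,K_2,K_3$ are regular and $K_2'$ is the set of words of $K_2$ of length exactly $h$, or of length less than $h$. Given an $h$-timer of resolution $r$, a union of tests is accepted by a timed automaton of polynomial size, both in dense time and with step $1/r$. For a single test, read $K_1$ while resetting all clocks, then run the product of the timer with an automaton for $K_2$, and then read $K_3$. Leave the product at \textsf{stop} in the first case, and at any other location in the second. Different tests share their clocks.

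Consider words $\#b_0\#b_1\cdots\#b_j\#$ with blocks $b_i$ free of $\#$. Two tests detect a block whose length is not $h-1$. One finds a factor $b_i\#$ of length less than $h$, and the other finds $h$ consecutive letters different from $\#$. When all blocks have length $h-1$, corresponding letters of consecutive blocks are at distance $h$, so tests can compare them.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t:rate}]
Let $c_h=\#b_0\#b_1\cdots\#b_{2^{h-1}-1}\#$, where $b_i$ is the number $i$ written with $h-1$ bits, least significant first. Its length $h2^{h-1}+1$ is odd and exceeds $2^h$.

The complement of $\{c_h\}$ is a union of a constant number of tests, whose regular parts have constant size. They detect the following errors:
\begin{itemize}
\item the word is not a sequence of binary blocks that starts with an all-zero block and ends at its first all-one block;
\item a block has the wrong length;
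\item a bit and the bit $h$ letters later violate the rule that a bit flips exactly when all earlier bits of its block are $1$.
\end{itemize}
Let $A$ be the union of these tests and an accepting creeping loop on all letters. It accepts every word in dense time. With step $1/N$, where $N\ge r$, the tests accept every word except $c_h$. The word $c_h$ is accepted exactly when $N\ge|c_h|$. So $2^h\le N(A)<\infty$. Timers 2 and 3 of Lemma~\ref{l:timer} give the two families.
\end{proof}

We use the standard tableau of a computation, in which a letter records three adjacent tape cells. Take a deterministic Turing machine and an input $w$ on which it uses at most $s$ cells, where $s>|w|$. In polynomial time one obtains an alphabet $\Theta$, a relation $V\subseteq\Theta^2$, and deterministic automata for languages $K_{\rm first},K_{\rm last}\subseteq K_{\rm row}\subseteq\Theta^*$.

A \emph{tableau of width $\ell$} is a sequence of at least two rows from $K_{\rm row}\cap\Theta^\ell$, the first in $K_{\rm first}$ and the last in $K_{\rm last}$. It is \emph{correct} if $V$ relates every letter to the letter in the same column of the next row. For every $\ell\ge s$ there are tableaux of width $\ell$, and there is a correct one if and only if the machine accepts $w$.

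\begin{proof}[Proof of hardness in Theorem~\ref{t:compl}]
Take an $h$-timer with $h>s$. Write a tableau of width $h-1$ as a word whose blocks are its rows. The set $K$ of words that do not encode a correct tableau is a union of polynomially many tests.

Let $\star$ and $a$ be fresh letters. One branch of $A$ accepts $K\star a^*$ using the tests. The other reads any word over $\Theta\cup\{\#\}$, resets the clocks on $\star$, and then reads $a^*$ by creeping transitions.

If the machine rejects, then $K$ contains every word and $N(A)\le r$. If it accepts, choose $v\notin K$. Then $v\star a^{N+1}\in L(A)\setminus L_{1/N}(A)$ for every $N$, so $N(A)=\infty$.

Timer 1 gives PSPACE-hardness with two clocks and constants $0,1$. Timer 2 gives EXPSPACE-hardness with two clocks. Timer 3 with $M=1$ gives EXPSPACE-hardness with constants $0,1$.
\end{proof}

\subsection{The Coarsest Sampling Rate}

This subsection proves Theorem~\ref{t:exact}.

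\paragraph{Membership.}
First decide whether the number is finite. If it is, try all $N$ up to the bound of Theorem~\ref{t:rate}. Identifying the values of each clock $x$ above $M_x$ turns the sampled semantics into a finite automaton with at most $|Q|\prod_x(NM_x+2)$ states, which is doubly exponential. Equivalence of finite automata, and of B\"uchi automata~\cite{SVW87}, is decidable in polynomial space. Comparing this automaton with the region graph therefore takes doubly exponential space.

\paragraph{Hardness for finite words.}
Take a machine that uses doubly exponential space. Choose $h$, of polynomial bit length, so that $\ell=|c_h|$ is at least the space it uses. Recall that $\ell$ is odd.

A \emph{table} is a word $\rho_1\diamond\rho_2\diamond\cdots\diamond\rho_j\star$ in which the letters of each row $\rho_i$ have two tracks. The first track of every row is $c_h$, and the second tracks form a tableau, necessarily of width $\ell$. We call $\diamond$ and $\star$ \emph{separators}. The words that are not tables form a union of polynomially many tests, since the tests for $c_h$ can be applied to any row. The automaton $A$ has three branches.
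\begin{enumerate}
\item The first accepts the non-tables, using the two-clock timer of resolution $1$.
\item The second reads the first row, its $\diamond$ and one more letter by creeping transitions, and then accepts any continuation. It accepts a table exactly when $N\ge\ell+2$.
\item The third guesses two consecutive rows. It reads each of them, together with the separator that follows it, by creeping transitions, starting each time from $x=z=0$. It resets a third clock $y$ at one letter of the first row, and requires $y=1$ at one letter of the second. It accepts if the second tracks of these two letters are not related by $V$.
\end{enumerate}

All words are accepted in dense time. If $N\le\ell$, no table is accepted. If $N=\ell+1$, every creeping delay in the third branch equals $1/N$, so $y=1$ holds exactly when the chosen letters are in the same column. The accepted tables are then exactly the incorrect ones. Hence $N(A)=\ell+2$ if the machine accepts, and $N(A)=\ell+1$ otherwise.

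\paragraph{Hardness for infinite words.}
Here the clock $y$ can be dispensed with. The first branch accepts, with step $1$, the words that are not infinite concatenations of tables. Such a word has finitely many $\star$, or one of the factors into which the letters $\star$ cut it is not a table. The second branch is as before.

The third branch chooses one letter in every row from some row on, and resets $x$ and $z$ at each chosen letter. All its transitions after the first chosen letter are creeping. It visits an accepting location whenever two consecutive chosen letters belong to the same table and their second tracks are not related by $V$.

Consider a concatenation of tables. Consecutive chosen letters are at distance at most $N$, and the distance is $\ell+1$ when they are in the same column. If $N\le\ell$, the column strictly decreases, so this branch has no accepting run. If $N=\ell+1$, the column never increases and is eventually constant. Any constant column can be followed. So the branch accepts exactly when some column has infinitely many violations, that is, when infinitely many of the tables are incorrect.

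If the machine rejects, all tables are incorrect and $N^\omega(A)=\ell+1$. If it accepts, the infinite repetition of a correct table gives $N^\omega(A)=\ell+2$.

\paragraph{Two clocks and finite words.}
It suffices to test $L_{1/N}(A)=L(A)$ in space polynomial in $|A|$, $R$ and $\log N$. We may assume $N\ge4$, since smaller values are covered by the general method. Let the clocks be $x,y$, and do not add the extra clock of Section~\ref{s:marks}.

For a sampled valuation put $\gamma(\nu)=N\cdot\fr(\nu(x)-\nu(y))$. Delays preserve $\gamma$. To a step $(e,D^+)$ that resets $Y$, associate the relation
\[
\{(\gamma(\mu),\gamma(\mu[Y:=0])):\mu\in D^+\text{ is sampled}\}.
\]
We claim that a path has a sampled run exactly when there is a sequence $0=\gamma_0,\gamma_1,\dots$ whose consecutive terms lie in the relations of its steps. Necessity is clear.

For sufficiency, note that $\gamma$ fixes the marks of $x$ and $y$ up to rotation, and a witness $\mu$ prescribes the position of the current time relative to them. If a step resets nothing and this position is inside a gap, replace it by the first sampled point of that gap. After every step the current time is then at a mark, or at the first sampled point of a gap. So a real delay into the next region $D^+$ can be adjusted, as in Lemma~\ref{l:width}, to end at the prescribed position without becoming negative.

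Suppose that exactly one clock is reset, and that the fractional parts in $D^+$ are non-zero and distinct. Then the relation is $1\le\gamma<\gamma'\le N-1$ or $1\le\gamma'<\gamma\le N-1$. In every other case it is a product $I\times I'$ or the identity on $I$, where $I$ and $I'$ are among the integer intervals $\{0\}$, $[1,N-1]$, $[1,N-2]$ and $[2,N-1]$.

Consider the sets
\[
X\cup[2,b]\cup[c,N-2],\qquad X\subseteq\{0,1,N-1\},
\]
where the two intervals are contained in $[2,N-2]$ and may be empty. This family is closed under unions and under images by all the relations above. Hence the values of $\gamma$ reachable at a node over a given word can be stored in $O(\log N)$ bits. A word of $L(A)\setminus L_{1/N}(A)$ can now be guessed letter by letter within the required space. This completes the proof of Theorem~\ref{t:exact}.

\section{Conclusions}

Deciding whether a timed automaton can be sampled is EXPSPACE-complete, and a positive instance may require a doubly exponential number of ticks per time unit. Both facts hold for finite and for infinite words, and two clocks suffice for the lower bounds. A sufficient rate can be read off from the size of the automaton, whereas finding the coarsest one is in general 2EXPSPACE-hard. The bound $2^{R^{O(1)}}$ is optimal up to the constant in the exponent of $R$, which we have not determined.

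\end{document}
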